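\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathbb{E}_{\rm c}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Vw}{\mathcal{V}_\omega}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rr}{{\bf r}}
\newcommand{\yy}{{\bf y}}
\newcommand{\pp}{{\bf p}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal Energy Cost of Spontaneous Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much energy spontaneous collapse must produce in order
to keep a wave packet narrow. We admit every collapse law that conserves
the density and the current on average, so that the collapse times and
the localization functions may depend on the state, as in Okabe's model.
To hold a free particle of mass $m$ at the width $\sigma$, any such law
must supply at least the power $\hbar^3/(6\sqrt3\,m^2\sigma^4)$ per degree
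of freedom. The bound is approached by a Ghirardi-Rimini-Weber (GRW) model
with a complex width, which is independent of the state and permits no
signaling. A law of this form localizes every state with finite second
moments, for all times, in every smooth potential of curvature at most
$m\omega^2$. At high collapse rate its power is optimal for this class of
potentials if $\omega\le\hbar/(4m\sigma^2)$, and is within $7.5\%$ of the
optimum for any $\omega$. The original GRW model keeps the mean square
width bounded throughout the class if its rate exceeds $2.15\,\omega$,
whereas no law with a constant rate below $2\omega$ can do so.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Macroscopic bodies are found at definite places, although the
Schr\"odinger equation lets their wave functions spread. Theories of
spontaneous collapse account for this fact by a change of the dynamics.
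In the model of Ghirardi, Rimini and Weber (GRW)~\cite{grw}, the wave
function is multiplied at random times by a Gaussian of fixed width.
Continuous models of the same kind were developed in
Refs.~\cite{diosi,gpr}; see Ref.~\cite{review} for a review. These models
produce energy, and the strongest experimental constraints on them derive
from this effect.

Okabe~\cite{okabe} proposed to spend the energy efficiently. In his model
collapse occurs at a constant rate $1/\tau_0$, and the localization
functions are adapted to the state, so as to localize it as much as
possible at the cost $\Delta E=T_0\Delta S$, where $\Delta S$ is the
entropy produced. From order estimates and one-dimensional simulations he
concluded that wave packets keep a width of order
$\lambda_0=\hbar\sqrt{2\pi/mT_0}$, and that classical motion emerges for
large mass. The proposal raises two questions. What is the least heating
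with which a given width can be maintained? Can one prove that the width
is maintained, for an arbitrary state in an anharmonic potential?

On the first question, Donadi, Ferialdi and Bassi~\cite{dfb} proved that
a translation-covariant collapse dynamics without signaling must cause
some diffusion of momentum. Their theorem does not relate the amount to
the width, and it does not cover Okabe's model, whose ensemble evolution
is nonlinear. Piccione~\cite{piccione} minimized the heating at a fixed
width of the localization function, and found that the Gaussian is the
best positive function for the GRW model. Closest to our lower bound are
two works on linear master equations. Di\'osi and Kiefer~\cite{dk} found
the narrowest Gaussian pointer states of a free particle at given momentum
diffusion. The constant $6\sqrt3$ below is equivalent to their result,
and is due to them in that setting. Wiseman and Doherty~\cite{wd}
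characterized the stationary conditional covariances of linear Gaussian
systems by matrix inequalities.

On the second question, convergence to a Gaussian packet has been proved
for the continuous collapse of a free particle~\cite{kol95,bdk}. A recent
survey lists the extension to a local potential as open~\cite{kol26}. For
nonlinear motion there are approximate and numerical studies~\cite{bhj},
semiclassical limit theorems for measurement records~\cite{bff,bwo}, and
approximations of the density matrix with an error that grows in
time~\cite{hrr}. We know of no bound, uniform in time, on the width of the
individual wave function of these models in a general anharmonic
potential.

In this paper we address both questions. We prove a lower bound on the
heating which assumes neither a master equation, nor Gaussian states, nor
stationarity. We then prove a matching upper bound for a law that does not
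depend on the state, valid for all initial states and all potentials of
bounded curvature. The two bounds coincide for narrow packets, and differ
by less than $7.5\%$ in general. For the upper bound we borrow from
classical filtering theory the idea of bounding a conditional variance by
the error of a simple observer~\cite{sas}. The bound is made sharp by
letting the excess in the uncertainty relation absorb the anharmonic part
of the force.

Section~\ref{sec:model} defines the collapse laws. The theorems are stated
and proved in Section~\ref{sec:results}. In Section~\ref{sec:phys} we
derive the critical collapse rate and the classical limit, and compare
with Okabe's parameters. The density matrix and the limits of the results
are discussed in Section~\ref{sec:disc}, and Section~\ref{sec:concl}
concludes. Appendix~\ref{ap:reg} justifies the averaging steps, and
Appendix~\ref{ap:many} treats many particles.

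\section{Model}\label{sec:model}

\subsection{Collapse laws}

Consider a particle in $d$ dimensions with
$\hat H=\pp^2/2m+V(\rr,t)$. Throughout, $V$ is smooth and each of its
spatial derivatives of order two or more is bounded. We write $V\in\Vw$ if
all eigenvalues of its Hessian lie in $[-m\omega^2,m\omega^2]$. No bound
on higher derivatives enters our estimates. The class contains barriers,
lattices, double wells with quadratic walls, and driven chaotic systems.
By a state we mean a normalized $\Psi$ for which $\rr\Psi$ and
$\nabla\Psi$ are square integrable.

A \emph{collapse law} is a random evolution of the following kind.
(i) The Schr\"odinger equation holds except at times
$t_1<t_2<\cdots$, which have no finite accumulation point.
(ii) At each $t_i$ the state $\Psi$ is replaced by a random state $\Phi$
such that
\begin{equation}
\Ec|\Phi|^2=|\Psi|^2,\quad
\Ec\,{\rm Im}\,\Phi^*\nabla\Phi={\rm Im}\,\Psi^*\nabla\Psi .
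\label{cons}
\end{equation}
Here $\Ec$ is the average over the outcome, given the past and the time
$t_i$. The full average is denoted by $\E$. The times and the
distribution of outcomes may depend in any measurable way on the state,
its history and the potential. Real localization functions with
$\sum_nP_n^2=1$, giving $\Phi\propto P_n\Psi$ with probability
$\|P_n\Psi\|^2$, satisfy (\ref{cons}) however they are chosen. Thus the
GRW model and Okabe's model are both collapse laws.

The energy cost of a collapse, which we require to be finite, is
\begin{equation}
\Delta E=\frac{\hbar^2}{2m}\int
\left(\Ec|\nabla\Phi|^2-|\nabla\Psi|^2\right)\dd\rr .
\end{equation}
It is nonnegative. Indeed, (\ref{cons}) gives
$\Psi^*\nabla\Psi=\Ec\Phi^*\nabla\Phi$. By the Schwarz inequality,
$|\nabla\Psi|^2\le\Ec|\nabla\Phi|^2$ where $\Psi\ne0$, while
$\nabla\Psi=0$ almost everywhere on the set where $\Psi=0$.

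Let $v=d^{-1}\av{|\rr-\av{\rr}|^2}$ be the squared width of the individual
wave function. We compare
\begin{align}
\bar v&=\limsup_{T\to\infty}\frac1T\int_0^T\E v\,\dd t,\\
\Pw&=\limsup_{T\to\infty}\frac1{Td}\,\E\sum_{t_i\le T}\Delta E_i ,
\end{align}
where $\Pw$ is the heating power per degree of freedom. We say that the
law \emph{holds the width} $\sigma$ if $\bar v\le\sigma^2$.

\subsection{Gaussian localization functions}

The \emph{Gaussian law} has Poisson times of rate $\gamma$ and the
localization functions
\begin{equation}
P_\yy(\rr)=(2\pi a^2)^{-d/4}
\exp\left[-(1+\ii\eta)\frac{|\rr-\yy|^2}{4a^2}\right],
\label{Py}
\end{equation}
with $\eta$ real. The center $\yy$ has probability density
$\|P_\yy\Psi\|^2$, and $\Phi\propto P_\yy\Psi$. For $\eta=0$ this is the
GRW model. For $\eta>0$ each collapse also acts as a thin lens centered at
$\yy$. Such a phase is familiar from feedback models of
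forces~\cite{ktm}, and from the choice among unravelings of a master
equation~\cite{rigo,dk,wd}.

We put $\hbar=m=1$ in all derivations, with an arbitrary fixed unit of
time. If $\rho$ and ${\bf j}$ are the density and current of $\Psi$, those
of $P_\yy\Psi$ are
\begin{equation}
|P_\yy|^2\rho,\qquad
|P_\yy|^2\left[{\bf j}+\frac{\eta}{2a^2}(\yy-\rr)\rho\right].
\label{rhoj}
\end{equation}
As a function of $\yy$, $|P_\yy|^2$ is a normal density with mean $\rr$
and variance $a^2$ per component. Hence (\ref{cons}) holds. Also
$\int P_\yy^*\nabla P_\yy\,\dd\yy=0$ and
$\int|\nabla P_\yy|^2\dd\yy=(1+\eta^2)d/4a^2$. In terms of the squared
frequencies
\begin{equation}
g=\frac{\hbar\gamma}{ma^2},\qquad k=\frac{g\eta}{2},
\end{equation}
the power is therefore the same for all states and potentials,
\begin{equation}
\Pw=\frac{\gamma\Delta E}{d}=\hbar\left(\frac g8+\frac{k^2}{2g}\right).
\label{power}
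\end{equation}

\subsection{Second moments}

With the force ${\bf F}=-\nabla V$, define the $d$-component functions
\begin{gather}
X=(\rr-\av\rr)\Psi,\qquad Y=(\pp-\av\pp)\Psi,\nonumber\\
G=({\bf F}-\av{\bf F})\Psi .
\end{gather}
For such functions we use the real inner product
$(X,Y)=d^{-1}{\rm Re}\sum_l\av{X_l|Y_l}$ and its norm. Then $v=\|X\|^2$,
and we put $c=(X,Y)$ and $u=\|Y\|^2$. Between collapses, Ehrenfest's
equations give
\begin{equation}
\dot v=2c,\qquad \dot c=u+(G,X),\qquad \dot u=2(G,Y).
\label{ehr}
\end{equation}
The variance of ${\bf F}$ equals
$\frac12\iint|{\bf F}(\rr)-{\bf F}(\rr')|^2\rho(\rr)\rho(\rr')
\,\dd\rr\,\dd\rr'$, and likewise for $\rr$. Hence, for $V\in\Vw$,
\begin{equation}
\|G\|\le\omega^2\|X\| .
\label{lip}
\end{equation}

For real $\mu$ and $\nu$, let $Z=Y-(\mu+\ii\nu)X$. The canonical
commutation relation gives
\begin{equation}
\|Z\|^2=u-2\mu c+(\mu^2+\nu^2)v-\nu .
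\label{Z}
\end{equation}
The positivity of (\ref{Z}) is the uncertainty relation. If $h$ is a real
vector field times $\Psi$, then $(h,\ii X)=0$, so that
\begin{equation}
(h,Y)=(h,Z)+\mu(h,X).
\label{hZ}
\end{equation}
This identity will allow $\|Z\|^2$ to absorb the anharmonic force.

For a positive semidefinite symmetric form $Q$ on $\mathbb R^2$, put
\[
W_Q=Q_{11}v+2Q_{12}c+Q_{22}u .
\]
Let $J_l\in\mathbb R^2$ be the jump of $(\av{r_l},\av{p_l})$ in a
collapse. By (\ref{cons}), $\Ec J_l=0$, and $\av{r_l^2}$ and
${\rm Re}\av{r_lp_l}$ are conserved on average. Therefore every collapse
law satisfies
\begin{align}
\Ec W_Q(\Phi)-W_Q(\Psi)={}&\frac{2\Delta E}{d}\,Q_{22}\nonumber\\
&-\frac1d\sum_l\Ec Q(J_l,J_l).
\label{balance}
\end{align}

For the Gaussian law we can estimate the last term for an arbitrary state.
Let $s_l=y_l-\av{r_l}$. From (\ref{rhoj}),
\begin{gather*}
\frac1d\sum_l\Ec s_l^2=v+a^2,\\
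\frac1d\sum_l\Ec s_lJ_l=b\equiv\left(v,\;c+\frac\eta2\right).
\end{gather*}
For any $\beta\in\mathbb R^2$, the form $Q$ is nonnegative on
$J_l-s_l\beta/\gamma$. Expanding this inequality in (\ref{balance}), we
obtain
\begin{align}
\gamma\left[\Ec W_Q(\Phi)-W_Q(\Psi)\right]
\le{}&2\Pw Q_{22}-2Q(\beta,b)\nonumber\\
&+Q(\beta,\beta)\left(\frac1g+\frac v\gamma\right).
\label{hit}
\end{align}

\section{Results}\label{sec:results}

\subsection{Lower bound on the heating}

For $\nu>0$ and real $\kappa$, define
\begin{equation}
\Pw_*(\nu,\kappa)=\frac{\hbar}{2\nu}\max_{\lambda>0}
\left[\lambda\nu^2-\frac{(\lambda^2-\kappa)^2}{4\lambda}\right].
\label{Pstar}
\end{equation}
The bracket is concave in $\lambda$ and takes its maximum at
\[
3\lambda^2=2\nu^2+\kappa+2\sqrt{\nu^4+\nu^2\kappa+\kappa^2}.
\]
In particular, $\Pw_*$ is continuous.

\begin{theorem}\label{th:lower}
Let $\nu=\hbar/(2m\sigma^2)$. If a collapse law holds the width $\sigma$
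for some initial state in some $V\in\Vw$, then
$\Pw\ge\Pw_*(\nu,-\omega^2)$. If the potential is the inverted oscillator
$V=-m\omega^2\rr^2/2$, then $\Pw\ge\Pw_*(\nu,\omega^2)$. In particular,
for a free particle,
\begin{equation}
\Pw\ge\frac{\hbar^3}{6\sqrt3\,m^2\sigma^4}.
\label{free}
\end{equation}
\end{theorem}

\noindent\emph{Proof.}
Put $\kappa=-\omega^2$ in the first case and $\kappa=\omega^2$ in the
second, and let $h=G-\kappa X$. For $\lambda>0$ put
\[
\mu=\frac{\lambda^2+\kappa}{2\lambda},\qquad
\chi=\frac{\lambda^2-\kappa}{2\lambda},
\]
so that $\mu+\chi=\lambda$ and $\mu^2-\chi^2=\kappa$. Consider
$U=\|Y-\lambda X\|^2\ge0$. Between collapses, (\ref{ehr}), (\ref{Z}) and
(\ref{hZ}) give
\begin{align*}
\dot U={}&-2\lambda(u-2\mu c+\kappa v)+2(h,Y-\lambda X)\\
={}&2\lambda\left[(\chi^2+\nu^2)v-\nu\right]\\
&-2\lambda\|Z\|^2+2(h,Z)-2\chi(h,X).
\end{align*}
The last line is at most $\|h\|^2/2\lambda-2\chi(h,X)$. In the second case
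$h=0$. In the first case (\ref{lip}) reads $\|h\|^2\le2\omega^2(h,X)$,
which implies $(h,X)\ge0$, and we have $2\chi\ge\omega^2/\lambda$. Thus
the last line is nonpositive in both cases, and
\begin{equation}
\dot U\le2\lambda\left[(\chi^2+\nu^2)v-\nu\right].
\label{Udot}
\end{equation}
By (\ref{balance}), a collapse raises $U$ by at most $2\Delta E/d$ on
average. We may assume $\Pw<\infty$. Summing the changes of $U$ up to time
$T$ (Appendix~\ref{ap:reg}), we find
\begin{align}
0\le{}&U(0)+\frac2d\,\E\sum_{t_i\le T}\Delta E_i\nonumber\\
&+2\lambda\int_0^T\left[(\chi^2+\nu^2)\E v-\nu\right]\dd t .
\label{Uint}
\end{align}
Divide by $T$, let $T\to\infty$, and use $\bar v\le1/(2\nu)$. The result
is $\Pw\ge\lambda(\nu^2-\chi^2)/2\nu$ for every $\lambda>0$, which is the
assertion. For $\kappa=0$ the maximum is at $\lambda=2\nu/\sqrt3$ and
gives (\ref{free}). \hfill$\square$

\medskip
The first bound is positive exactly when $\nu>\omega$. This is as it
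should be, since the ground state of a harmonic well has $\nu=\omega$ and
needs no collapse.

\subsection{Localization in an anharmonic potential}

We turn to the Gaussian law. For $\mu>0$, define
\begin{equation}
\kappa=\min\left(\omega^2,\frac{\mu^2}{2}\right),\quad
f(\mu)=\kappa+\frac{\omega^4-\kappa^2}{\mu^2}.
\end{equation}
Thus $f=\omega^2$ for $\mu^2\ge2\omega^2$, and
$f=\mu^2/4+\omega^4/\mu^2\ge\omega^2$ otherwise.

\begin{theorem}\label{th:upper}
Consider a Gaussian law, in the units $\hbar=m=1$. Let $\mu>0$ and
$\nu\ge0$ be any numbers with
\begin{equation}
\mu^2-f(\mu)=\nu^2-k,
\label{match}
\end{equation}
and put
\begin{gather}
\alpha=\mu^2+\nu^2+f(\mu)-\kappa,\nonumber\\
\Gamma=2\mu+\frac{k(2\mu^2+k)}{2\mu\alpha}.
\label{Gamma}
\end{gather}
Suppose that $\gamma>\Gamma$. Then, for every $V\in\Vw$ and every initial
state,
\begin{equation}
\left(1-\frac\Gamma\gamma\right)\bar v\le
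\frac{2\mu}{g}+\frac{g-4\mu\nu}{8\mu\alpha}.
\label{avbound}
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}
\E(u+v)_t\le C\left[1+{\rm e}^{-\epsilon t}(u+v)_0\right],
\label{unif}
\end{equation}
where $C,\epsilon>0$ depend only on $\gamma,g,\eta,\omega,\mu$. The bound
(\ref{unif}) remains true if one adds to $V$ a potential with bounded
force and arbitrarily large curvature. The constants then depend also on
the bound of that force.
\end{theorem}

\noindent\emph{Proof.}
Since $\alpha\ge\mu^2$, the form
\[
Q=\begin{pmatrix}\alpha&-\mu/2\\-\mu/2&1\end{pmatrix}
\]
is positive definite. We follow $W=W_Q=u-\mu c+\alpha v$.

First consider the Schr\"odinger evolution. With $h=G-\kappa X$,
(\ref{ehr}) and (\ref{hZ}) give
\begin{align}
\dot W={}&-\mu u+2(\alpha+\kappa)c-\mu\kappa v\nonumber\\
&+2(h,Z)+\mu(h,X).
\label{Wdot}
\end{align}
We use $2(h,Z)\le\mu\|Z\|^2+\|h\|^2/\mu$ and the identity
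\begin{align*}
\|h\|^2+\mu^2(h,X)={}&\|G\|^2-\kappa^2v\\
&+(\mu^2-2\kappa)\left[(G,X)-\kappa v\right].
\end{align*}
The last product vanishes if $\kappa=\mu^2/2$. If
$\kappa=\omega^2\le\mu^2/2$, it is nonpositive by (\ref{lip}). The right
side is therefore at most $(\omega^4-\kappa^2)v$, and
\[
2(h,Z)+\mu(h,X)\le\mu\|Z\|^2+\mu(f-\kappa)v .
\]
When we insert this and (\ref{Z}) into (\ref{Wdot}), $u$ cancels:
\begin{equation}
\dot W\le2qc+\mu(\alpha-\kappa)v-\mu\nu .
\label{Wham}
\end{equation}
Here $q\equiv\alpha+\kappa-\mu^2$, which equals $\mu^2+k$ by
(\ref{match}).

Next consider the collapse. In (\ref{hit}) choose
$\beta=(2\mu,\alpha+\kappa)$. Then
$Q\beta=\bigl(\mu(3\alpha-\kappa)/2,\;q\bigr)$, and
\begin{align*}
2Q(\beta,b)&=\mu(3\alpha-\kappa)v+2qc+\frac{2qk}{g},\\
Q(\beta,\beta)&=q^2-\mu^4+4\mu^2\alpha=2\mu\alpha\Gamma .
\end{align*}
Let $\mathcal AW=\dot W+\gamma[\Ec W(\Phi)-W(\Psi)]$ be the total drift.
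In the sum of (\ref{hit}) and (\ref{Wham}), $c$ cancels. By
(\ref{power}), the terms in $1/g$ add up to
$[(q-k)^2-\mu^4+4\mu^2\alpha]/g=4\mu^2\alpha/g$. Hence, for every state,
\begin{equation}
\mathcal AW\le-2\mu\alpha\left(1-\frac\Gamma\gamma\right)v
+\frac{4\mu^2\alpha}{g}+\frac g4-\mu\nu .
\label{drift}
\end{equation}
By Appendix~\ref{ap:reg},
\begin{equation}
\E W(T)=W(0)+\int_0^T\E\,\mathcal AW\,\dd t .
\label{dynkin}
\end{equation}
As $W\ge0$, dividing by $T$ and letting $T\to\infty$ proves
(\ref{avbound}).

To prove (\ref{unif}), write (\ref{drift}) as $\mathcal AW\le-Av+C_0$
with $A>0$. Let $W'=W-\delta c$ with $0<\delta<\mu$. Its form is still
positive definite, so $W'$ lies between two positive multiples of $u+v$.
The new term adds
\[
-\delta[u+(G,X)]\le-\delta u+\delta\omega^2v
\]
to $\dot W$. The right side of (\ref{hit}) is linear in $Q$ and affine in
$(v,c)$. With the same $\beta$, it changes by at most
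$\delta C_1(1+v+|c|)$. Since $C_1|c|\le u/2+C_1^2v/2$, a sufficiently
small $\delta$ gives
\[
\mathcal AW'\le-\frac A2v-\frac\delta2u+C_2 .
\]
An additional bounded force adds to $G$ a term $G_1$ of bounded norm. It
contributes $(G_1,2Y-(\mu+\delta)X)\le C_3\sqrt{u+v}$ to the drift, which
the negative terms absorb up to a constant. In either case
$\mathcal AW'\le-\epsilon W'+C_4$ for some $\epsilon>0$. Equation
(\ref{dynkin}) for $W'$ and Gronwall's inequality give (\ref{unif}).
\hfill$\square$

\subsection{Optimal law}

Let $\Pw_{\min}(\sigma,\omega)$ be the infimum of the numbers $\Pw_0$ with
the following property: for each $V\in\Vw$ and each initial state, some
collapse law holds the width $\sigma$ with $\Pw\le\Pw_0$. The law may thus
be tailored to both the potential and the state.

\begin{theorem}\label{th:opt}
Let $\nu=\hbar/(2m\sigma^2)$, and put
\begin{equation}
K=\begin{cases}
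1,&\nu^2\ge(1+2\sqrt2)\,\omega^2,\\
(4/3)^{1/4}<1.075,&\text{otherwise}.
\end{cases}
\end{equation}
There are $g$, $\eta$ and $\Gamma\le3(\nu+\omega)$, depending only on
$\nu$ and $\omega$, such that the Gaussian law with any rate
$\gamma>\Gamma$ satisfies
\begin{equation}
\Pw\le K\Pw_*(\nu,\omega^2),\qquad
\bar v\le\frac{\sigma^2}{1-\Gamma/\gamma}
\label{opt}
\end{equation}
for all $V\in\Vw$ and all initial states. Consequently,
\begin{equation}
\Pw_*(\nu,\omega^2)\le\Pw_{\min}(\sigma,\omega)\le K\Pw_*(\nu,\omega^2).
\label{minimax}
\end{equation}
\end{theorem}

\noindent\emph{Proof.}
Let $\chi$ be the positive root of
\begin{equation}
\chi^2+2\chi\sqrt{\chi^2+\omega^2}=\nu^2 .
\label{chi}
\end{equation}
The left side increases with $\chi$, and $\chi\le\nu/\sqrt3$. Put
\[
\mu_0=\sqrt{\chi^2+\omega^2},\qquad k=\nu^2-\chi^2=2\mu_0\chi .
\]
For $\lambda=\mu_0+\chi$ we have $(\lambda^2-\omega^2)/2\lambda=\chi$ and
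$2\lambda\chi=\nu^2+\chi^2$. Hence (\ref{Pstar}) gives
\begin{equation}
\Pw_*(\nu,\omega^2)\ge\frac{\lambda k}{2\nu}
=\frac{\mu_0(\nu^2+\chi^2)}{2\nu}.
\label{Plow}
\end{equation}

The function $\mu^2-f(\mu)$ is continuous and increasing, and takes every
positive value. Let $\mu$ solve $\mu^2-f(\mu)=\chi^2$, which is
(\ref{match}). Since $f\ge\omega^2$, we have $\mu\ge\mu_0$. By
(\ref{chi}), the condition $\nu^2\ge(1+2\sqrt2)\omega^2$ is equivalent to
$\chi\ge\omega$. In that case $\mu_0^2\ge2\omega^2$, so that $\mu=\mu_0$.
Otherwise $\theta=\omega^2/\mu^2$ exceeds $1/2$, and
$\chi^2/\mu^2=3/4-\theta^2>0$ gives $\theta<\sqrt3/2$. On this interval,
\[
\frac{\mu_0^2}{\mu^2}=\frac34+\theta-\theta^2\ge\frac{\sqrt3}{2}.
\]
Thus $\mu_0\le\mu\le K\mu_0$ in both cases.

Now take $g=4\mu\nu$ and $\eta=2k/g$. The right side of (\ref{avbound})
becomes $1/(2\nu)=\sigma^2$. By (\ref{power}),
\[
\Pw=\frac{\mu\nu}{2}+\frac{\mu_0^2\chi^2}{2\mu\nu}
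\le K\,\frac{\mu_0(\nu^2+\chi^2)}{2\nu},
\]
which together with (\ref{Plow}) proves (\ref{opt}). Since $k\le\nu^2$, we
have $2\mu^2+k\le2\alpha$. Therefore (\ref{Gamma}) gives
$\Gamma\le2\mu+k/\mu\le2K\mu_0+2\chi\le3(\nu+\omega)$.

The left inequality in (\ref{minimax}) is Theorem~\ref{th:lower} for the
inverted oscillator. For the right one, apply (\ref{opt}) to a width
$\sigma'<\sigma$, choose $\gamma$ so large that $\bar v\le\sigma^2$, and
let $\sigma'\to\sigma$. \hfill$\square$

\medskip
For a free particle the parameters are
\begin{equation}
\eta=\frac1{\sqrt3},\qquad g=\frac{4\nu^2}{\sqrt3},\qquad
\Gamma=\sqrt3\,\nu,
\label{freelaw}
\end{equation}
and the constant in (\ref{free}) cannot be improved. For comparison, the
stationary packet in the continuous limit of the GRW model~\cite{bdk} has
$\Pw=\hbar^3/(8m^2\sigma^4)$. The minimum is $23\%$ lower.

For $\omega\ll\nu$, expansion of (\ref{Pstar}) gives
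\[
\Pw_*(\nu,\pm\omega^2)=\frac{\hbar^3}{6\sqrt3\,m^2\sigma^4}
\left[1\pm\frac{3\omega^2}{4\nu^2}+\cdots\right].
\]
Theorems~\ref{th:lower} and \ref{th:opt} then determine the least power in
each individual $V\in\Vw$, up to a relative error of order
$\omega^2/\nu^2$. For $\omega\gg\nu$ one finds instead
$\Pw_*(\nu,\omega^2)\simeq\hbar^2\omega/(4m\sigma^2)$. In this regime the
cost is set by the classical instability.

\section{Physical Implications}\label{sec:phys}

\subsection{Critical collapse rate}

Let $\omega>0$, and apply Theorem~\ref{th:upper} to the original GRW
model, $k=0$. The choice $\mu=(4/3)^{1/4}\omega$, $\nu=0$ satisfies
(\ref{match}) and gives $\Gamma=2\mu$. Hence, whatever the length $a$, the
uniform bound (\ref{unif}) holds throughout $\Vw$ as soon as
\begin{equation}
\gamma>2(4/3)^{1/4}\omega\simeq2.149\,\omega .
\end{equation}
Taking $\omega$ small, we see also that any rate $\gamma>0$ suffices in a
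potential with bounded force. The momentum spread of the individual packet
stays bounded as well, although the collapses supply energy without limit.

Conversely, consider any law with Poisson times of rate $\gamma<2\omega$
in the inverted oscillator. With probability ${\rm e}^{-\gamma t}$ there
is no collapse before $t$. In terms of the initial $X$ and $Y$, we then
have
\[
v(t)=\left\|X\cosh\omega t+\omega^{-1}Y\sinh\omega t\right\|^2 .
\]
This grows as ${\rm e}^{2\omega t}$, because the uncertainty relation
excludes $Y=-\omega X$. Thus these rare histories make $\E v$ diverge
exponentially, whatever the localization functions. In particular,
Okabe's model cannot hold any width in this potential if
$2\omega\tau_0>1$.

\subsection{Classical limit}

Let us regard $\gamma$, $g$ and $\eta$ as independent of the material, so
that $a\propto m^{-1/2}$. Suppose that $V\in\Vw$ and that
Theorem~\ref{th:upper} applies. Let $t_0\ge0$ be any time later than
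$\epsilon^{-1}\log(u+v)_0$. Let $\boldsymbol\xi(t)$ be the solution of
Newton's equation which starts at $t_0$ from the position $\av\rr$ and the
momentum $\av\pp$ of the actual wave packet. Put
\[
M(t)=\frac1d\,\E\left\langle|\rr-\boldsymbol\xi|^2
+|\pp-\dot{\boldsymbol\xi}|^2\right\rangle .
\]
Ehrenfest's equations, the conservation laws (\ref{cons}) and the bound
$|{\bf F}(\rr)-{\bf F}(\boldsymbol\xi)|\le\omega^2|\rr-\boldsymbol\xi|$
give $\dot M\le(1+\omega^2)M+2\Pw$. By (\ref{unif}), $M(t_0)\le2C$.
Integrating and restoring the units, we obtain
\begin{equation}
\frac1d\,\E\int|\rr-\boldsymbol\xi(t)|^2|\Psi_t(\rr)|^2\dd\rr
\le C_T\,\frac{\hbar}{m}
\label{classical}
\end{equation}
for $t_0\le t\le t_0+T$. The constant $C_T$ does not depend on $t_0$, on
the mass, on the potential in $\Vw$, or on the initial state. Hence the
whole wave packet follows a Newtonian path during any interval of given
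length, however late, with an error of order $m^{-1/2}$. This is the
crossover to classical mechanics that Ref.~\cite{okabe} inferred from an
order estimate.

\subsection{Born's rule}

The phase in (\ref{Py}) does not affect the weights, so the usual GRW
argument applies. Let $\Psi$ consist of two packets, supported in
$r_1\ge\ell/2$ and $r_1\le-\ell/2$, and let $w$ be the weight of the first
after one collapse. By (\ref{cons}), $\Ec w$ equals its weight before the
collapse. Moreover, $\Ec\min(w,1-w)$ is at most the probability that $y_1$
and $r_1$ have opposite signs under the joint density $|P_\yy|^2\rho$,
which is at most $\frac12{\rm e}^{-\ell^2/8a^2}$. For $\ell\gg a$, one
packet is thus selected with the Born probability.

Theorem~\ref{th:upper} adds a statement for all states and times. Let
$\hat\rho_t=\E|\Psi_t\rangle\langle\Psi_t|$. For any function $\varphi$
with $|\nabla\varphi|\le1$, the Schwarz inequality gives
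\[
\left|\E\,\varphi(\av\rr)-{\rm Tr}\,\hat\rho_t\varphi(\rr)\right|
\le\sqrt{d\,\E v}.
\]
After the initial transient, the center of the packet is therefore
distributed according to the Born density of $\hat\rho_t$, up to a length
of order $m^{-1/2}$, uniformly in time.

\subsection{Estimate of the parameters}

To compare with Ref.~\cite{okabe}, take $\gamma=1/\tau_0$ and
$\sigma=\lambda_0$. Then $\nu=T_0/(4\pi\hbar)$ does not depend on the
mass, so the law (\ref{freelaw}) is fixed by the same two constants
$\tau_0$ and $T_0$. Okabe's condition $T_0\tau_0\ll4\pi\hbar$ is just
$\nu\ll\gamma$. In his range, $T_0<10^{-39}$~J and $\tau_0<10^{-1}$~s, we
have $\Gamma/\gamma<2\times10^{-7}$. To this relative accuracy, the law
holds a free particle in three dimensions at the width $\lambda_0$ with
the total power
\begin{equation}
3\Pw=\frac{T_0^2}{8\sqrt3\,\pi^2\hbar}<10^{-8}\,\frac{T_0}{\tau_0}.
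\end{equation}
This is more than eight orders of magnitude below the power that follows
from the nominal cost $\Delta E\simeq T_0$ per collapse in
Ref.~\cite{okabe}. The actual cost $T_0\Delta S$ in that model may be
smaller for packets that are already narrow, and we have not computed it.
By Theorem~\ref{th:lower}, however, the model cannot hold the width
$\lambda_0$ with less than the power above.

\section{Discussion}\label{sec:disc}

Integrating $P_\yy(\rr)P_\yy^*(\rr')$ over $\yy$, we find that the density
matrix of the Gaussian law obeys
\begin{equation}
\frac{\dd\rho}{\dd t}=-\frac{\ii}{\hbar}[\hat H,\rho]
-\gamma\left[1-{\rm e}^{-(1+\eta^2)|\rr-\rr'|^2/8a^2}\right]\rho
\end{equation}
in the position representation. This is the GRW master equation with the
length $a/\sqrt{1+\eta^2}$. Its collapse term is linear, Galilei covariant
and of Lindblad form, and it leaves the reduced state of any other system
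unchanged. The signaling that accompanies a nonlinear ensemble
evolution~\cite{gisin} does not arise. The phase $\eta$ gives narrower
individual packets at the same statistical predictions.

One prediction of Okabe's model is given up. A superposition with
separation $\ell\ll a$ loses coherence here at the rate
$\gamma(1+\eta^2)\ell^2/8a^2$, whereas in his model any two disjoint
packets collapse at the full rate $\gamma$. Our results show that this
feature is needed neither for the classical limit nor for economy of
energy.

Let us state the limits of the results. For
$\nu^2<(1+2\sqrt2)\omega^2$ we do not know whether the factor $K$ can be
removed. Nor do we know whether real localization functions can approach
(\ref{free}). The bounds concern mean values, and we do not claim
convergence of the state to a Gaussian, which is the problem posed in
Ref.~\cite{kol26}. Theorem~\ref{th:lower} is proved for jump processes of
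arbitrarily high rate. It extends to any continuous model for which
(\ref{Uint}) has been established. Dissipative models~\cite{svb} change
the mean current, and lie outside the hypothesis (\ref{cons}). Finally,
the theory is non-relativistic.

\section{Conclusion}\label{sec:concl}

We have studied the problem, raised by Okabe's model, of localizing a wave
function at the least cost in energy. Among all laws that conserve the
mean density and current, the least power that holds the width $\sigma$ in
all potentials of curvature at most $m\omega^2$ is $\Pw_*(\nu,\omega^2)$.
This value is exact for $\nu^2\ge(1+2\sqrt2)\omega^2$, and correct within
$7.5\%$ otherwise. To the same accuracy it is approached by a single law
that depends neither on the state nor on the potential. Under this law
every state with finite second moments becomes localized, stays localized
in the mean for all times, and follows Newton's equation in the limit of
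large mass.

\appendix

\section{Regularity and Averaging}\label{ap:reg}

If $V$ is smooth and its spatial derivatives of order two or more are
bounded, the Schr\"odinger equation has a unitary propagator, and Schwartz
initial data give solutions that are continuous in time with values in
the Schwartz space~\cite{fujiwara}. For these solutions Ehrenfest's
equations for the first and second moments follow by partial integration.
On bounded time intervals $|{\bf F}|\le C(1+|\rr|)$, so that
\[
S=\int\left[(1+\rr^2)|\Psi|^2+|\nabla\Psi|^2\right]\dd\rr
\]
satisfies $\dot S\le C'S$. The propagator is therefore bounded and
strongly continuous in the norm $S^{1/2}$. All terms of (\ref{ehr}) are
continuous in this norm, and Schwartz functions are dense. Hence
(\ref{ehr}) holds for every state.

To derive (\ref{Uint}), note that $\bar v<\infty$ and $\Pw<\infty$ make
$\int_0^T\E v\,\dd t$ and $\E\sum_{t_i\le T}\Delta E_i$ finite for every
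$T$. Let $T_n=\min(T,t_n)$, and denote the right side of (\ref{Udot}) by
$R$. On each history,
\begin{align*}
0\le U(T_n)\le{}&U(0)+\int_0^{T_n}R\,\dd t\\
&+\sum_{i\le n,\;t_i\le T}\left[U(t_i)-U(t_i-)\right].
\end{align*}
By (\ref{Udot}), (\ref{balance}) and induction on $i$, both $U(t_i-)$ and
$U(t_i)$ are integrable on the event $t_i\le T$. This event is decided
before the $i$th outcome is drawn. On taking the average, we may therefore
bound each jump by $2\Delta E_i/d$. Since $T_n\to T$, the limit
$n\to\infty$ gives (\ref{Uint}) by dominated convergence.

For the Gaussian law, each collapse raises the average of $S$ by the
constant $2\Delta E$. Given the collapse times, with $n$ of them before
$t$, the average of $S(t)$ is thus at most
${\rm e}^{C't}[S(0)+2n\Delta E]$. Hence $\E S(t)$ is bounded on bounded
time intervals. There $W$, $|\dot W|$ and $\Ec W(\Phi)$ are bounded by
multiples of $S$. The compensation formula for the Poisson process then
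gives (\ref{dynkin}). The same argument applies to $W'$ and to $M$.

\section{Many-Particle Systems}\label{ap:many}

For $N$ distinguishable particles, the coordinates $\sqrt{m_i}\,\rr_i$
describe one particle of unit mass in $d=3N$ dimensions. None of our
constants depends on $d$. The three theorems therefore hold uniformly in
$N$, with interactions included. Here $\omega^2$ bounds the Hessian in the
new coordinates, and
\[
v=\frac1{3N}\sum_im_i\av{|\rr_i-\av{\rr_i}|^2}.
\]
The function (\ref{Py}) becomes a product of one-particle functions with
$a_i^2=\hbar\gamma/(m_ig)$, which act at common times.

For a solid body, the curvature of the internal forces is very large, but
it does not affect the center of mass ${\bf R}$. An orthogonal change of
the new coordinates separates ${\bf R}$ from the internal coordinates.
Since (\ref{Py}) is isotropic, it factorizes into an internal part and a
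function of ${\bf R}$ of the same form, with the same $\gamma$, $g$ and
$\eta$ and with the total mass. Suppose that
$\hat H=\hat H_{\rm cm}+\hat H_{\rm int}$, where the potential in
$\hat H_{\rm cm}$ belongs to $\Vw$ and $\hat H_{\rm int}$ is any
self-adjoint internal Hamiltonian. The propagator factorizes, and
(\ref{ehr})--(\ref{hit}) remain true when the sums over $l$ are restricted
to the three components of ${\bf R}$, with $\Delta E$ the kinetic energy
given to the center of mass. The theorems then hold for the center of
mass, even if it is entangled with the internal motion. Identical
particles require symmetric localization functions and are not treated
here.

\end{document}
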